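\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Porous Medium Equation with Fractional Pressure]
{Convergence Rates for the Porous Medium Equation with Fractional Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ be a solution of unit mass of $\partial_t u=\dv(u\nabla(-\Delta)^{-s}u)$ in $\RR^d$, where
$d\ge2$ and $0<s<1$, and let $U$ be the Barenblatt solution. We prove that
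$$
 \|u(t)-U(t)\|_{1}\le c\Big(\int|x|^2\,du_0\Big)^{1/2}t^{-1/(d+2-2s)},
$$
together with sharp bounds for the energy and the Wasserstein distance. This settles the problem of the
rate of convergence in several variables. Using orthogonal polynomials on the unit ball, we also find the
first terms of the asymptotic expansion of $u$. For centered data with finite fourth moment, the optimal
rate in $L^1$ is $t^{-2/(d+2)}$ for every $s$, up to a logarithmic factor when $d=2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the behavior, for large time, of nonnegative solutions of the porous medium
equation with fractional pressure,
\begin{equation}\label{eq:pme}
 \partial_t u=\dv(u\nabla Ku),\qquad K:=(-\Delta)^{-s},\qquad x\in\RR^d,\quad t>0,
\end{equation}
which was introduced by Caffarelli and V\'azquez \cite{CV1}. We assume that $0<s<1$ and $d\ge2$, and we
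normalize the mass of $u$ to be one. Let
$$
 \alpha:=d-2s,\qquad \beta:=d+2-2s,\qquad m_p(u):=\int|x|^pu .
$$
The kernel of $K$, a multiple of $|x|^{-\alpha}$, is written as $K(x)$. For $\mu>-1$, let
$\varpi_\mu(x)=(1-|x|^2)^\mu$ inside the unit ball $\BB^d$ and $\varpi_\mu(x)=0$ elsewhere. The equation
has a self-similar solution, the Barenblatt solution \cite{BIK,CV2},
$$
 U(x,t)=R(t)^{-d}\rho_\infty\big(x/R(t)\big),\qquad \rho_\infty:=b\,\varpi_{1-s},\qquad
 R(t):=(a\beta t)^{1/\beta},
$$
where $b=1/\int\varpi_{1-s}$ and
$a=4^{1-s}b\,\Gamma(2-s)\Gamma(\frac d2+1-s)/(d\,\Gamma(\frac d2))$. In the variables
\begin{equation}\label{eq:rescale}
 \rho(x,\tau):=R(t)^du(R(t)x,t),\qquad \tau:=\log R(t),
\end{equation}
the equation becomes $\partial_\tau\rho=\dv(\rho(x+\nabla\CK\rho))$ with $\CK:=a^{-1}K$, and $U$ becomes
the steady state $\rho_\infty$. Among probability densities, $\rho_\infty$ minimizes the energy
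$$
 E(\rho):=\tfrac12\|\rho\|_*^2+\tfrac12m_2(\rho),\qquad \|f\|_*^2:=\int f\,\CK f .
$$
Up to a constant, $\|\cdot\|_*$ is the norm of $\dot H^{-s}(\RR^d)$. The norm of $L^p(\RR^d)$ is denoted
by $\|\cdot\|_p$ and the quadratic Wasserstein distance by $W_2$.

It was shown in \cite{CV2}, by a compactness argument, that $\rho(\tau)$ converges to $\rho_\infty$. For
$d=1$ much more is known. The integrated equation has a comparison principle \cite{BKM}, and Carrillo,
Huang, Santos and V\'azquez \cite{CHSV} proved that $E(\rho)-E(\rho_\infty)$ decays as $e^{-2\tau}$.
Their proof rests on the displacement convexity of $E$, which is lost for $d\ge2$, and the rate of
convergence in several variables was left open; see also the survey \cite{V2}. For $d\ge2$, rates are
known in the two limiting cases, the local equation $s=0$ (see, for example, \cite{O}) and the Newtonian
case $s=1$ \cite{BLL}. We know of no rate for $0<s<1$. Our aim is to find the optimal one, and then the
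terms that follow it in the asymptotic expansion.

We do not assume uniqueness. By a \emph{solution} with initial value $u_0$ we mean any weakly continuous
curve $u(t)$, $t\ge0$, of probability measures with $u(0)=u_0$, such that
\begin{equation}\label{eq:class}
 u\in L^\infty(\RR^d\times(t_1,t_2))\cap L^2(t_1,t_2;H^{1-s}(\RR^d)),\qquad 0<t_1<t_2<\infty,
\end{equation}
and \eqref{eq:pme} holds in the sense of distributions. By \cite[Theorem 1.1]{LMS}, a solution exists
whenever $u_0\in\dot H^{-s}$ and $m_2(u_0)<\infty$; if $u_0\in L^2$, the solution constructed there
satisfies $\|u(t)\|_2\le\|u_0\|_2$. The letter $c$ stands for positive constants that depend only on $d$
and $s$. The constants $C$, and those in $O(\cdot)$, may also depend on the solution and the test
function.

We prove three theorems. The first one gives the rate.

\begin{thm}\label{thm:rate}
Let $u$ be a solution with $m_2(u_0)<\infty$. Then, for all $\tau\in\RR$,
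\begin{equation}\label{eq:rate1}
 E(\rho(\tau))-E(\rho_\infty)\le\tfrac12m_2(u_0)e^{-2\tau},\qquad
 W_2(\rho(\tau),\rho_\infty)^2\le m_2(u_0)e^{-2\tau},
\end{equation}
and, for all $t>0$,
\begin{equation}\label{eq:rate2}
 \|u(t)-U(t)\|_1\le c\,m_2(u_0)^{1/2}\,t^{-1/(d+2-2s)}.
\end{equation}
\end{thm}

The translates $U(x-x_0,t)$ give equality in both parts of \eqref{eq:rate1} and show that the exponent in
\eqref{eq:rate2} cannot be improved. The next exponents are
\begin{equation}\label{eq:lambda}
 \lambda_\ell:=\ell\,\frac{(\frac d2+1-s)_{\ell-1}}{(\frac d2+1)_{\ell-1}},\qquad \ell=1,2,\ldots,
\end{equation}
where $(x)_n=x(x+1)\cdots(x+n-1)$. They increase to infinity, with $\lambda_1=1$ and
$\lambda_2=2\beta/(d+2)<2$. Let $\bar x:=\int x\,du_0$.

\begin{thm}\label{thm:expansion}
Let $u$ be a solution with $m_2(u_0)<\infty$. For each $\ell$ with $\lambda_\ell<2$ there is a
homogeneous harmonic polynomial $H_\ell$ of degree $\ell$, possibly zero, such that, for every
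$\phi\in C_c^\infty(\RR^d)$ and as $\tau\to\infty$,
\begin{equation}\label{eq:expansion}
 \int\phi\,(\rho(\tau)-\rho_\infty)
 =\sum_{\lambda_\ell<2}e^{-\lambda_\ell\tau}\int\phi\,H_\ell\,\varpi_{-s}+O(\tau e^{-2\tau}).
\end{equation}
Moreover, $H_1\varpi_{-s}=-\bar x\cdot\nabla\rho_\infty$.
\end{thm}

For instance, if $d=2$ and $s=\frac12$, the sum has three terms, of orders $t^{-1/3}$, $t^{-1/2}$ and
$t^{-5/8}$. The first term can always be removed by a translation, and the second one then determines the
rate in norm.

\begin{thm}\label{thm:centered}
Let $u$ be a solution with $m_4(u_0)<\infty$ and $\bar x=0$. Then there is an $\eta>0$ such that, as
$\tau\to\infty$,
\begin{equation}\label{eq:centered1}
 \big\|\rho(\tau)-\rho_\infty-e^{-\lambda_2\tau}H_2\varpi_{-s}\big\|_*=O(e^{-(\lambda_2+\eta)\tau}),
\end{equation}
and $E(\rho(\tau))-E(\rho_\infty)=O(e^{-2\lambda_2\tau})$. Furthermore, for $t\ge2$,
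\begin{equation}\label{eq:centered2}
 \|u(t)-U(t)\|_1\le C\begin{cases} t^{-2/(d+2)},& d\ge3,\\ t^{-1/2}(\log t)^{1/2},& d=2.\end{cases}
\end{equation}
There are such solutions, with $u_0$ bounded and compactly supported, for which $H_2\ne0$, so that the
exponents $\lambda_2$ and $2/(d+2)$ are optimal.
\end{thm}

The proof of Theorem \ref{thm:rate} also yields the best constants in the smoothing estimates of
\cite{BIK,CSV,LMS}, as well as the uniqueness of the fundamental solution.

\begin{cor}\label{cor}
Every solution satisfies $\|u(t)\|_p\le\|U(t)\|_p$ for $t>0$ and $1\le p\le\infty$. The only solution
whose initial value is the Dirac mass at the origin is $U$.
\end{cor}

The proofs have two ingredients. One is taken from the work of Pi\~nar and Xu \cite{PX} on best
approximation on the ball, which is built on the fact that differentiation carries the orthogonal
expansion for $\varpi_\mu$ into the one for $\varpi_{\mu+1}$. For $\mu=-s$ both weights occur in our
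problem: $\varpi_{\mu+1}$ is the Barenblatt profile, and the Riesz potential is diagonal in the
orthogonal basis for $\varpi_\mu$, by a formula of Dyda, Kuznetsov and Kwa\'snicki \cite{DKK}. This
diagonalizes the linearized equation. For $s=0$ the corresponding spectrum was found by Seis \cite{Se}.

The other ingredient controls the nonlinear terms without any information on the free boundary. Although
\eqref{eq:pme} has no pointwise comparison principle in general \cite{CV1}, we show that $u(t)$ is always
less concentrated than $U(t)$. The excess of the second moment then dominates the square of the distance
from $\rho$ to $\rho_\infty$. Comparison of concentrations is classical for $s=0$ \cite{V1}, and it was
proved in \cite{VV} for the different equation $\partial_tu+(-\Delta)^su^m=0$. The idea of applying the
Riesz rearrangement inequality to the fractional Laplacian on a level set is due to Ferone and Volzone
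\cite{FV}. The second moment was used in the asymptotics of the local equation by Toscani \cite{T}.

Section 2 contains what we need about orthogonal polynomials and Riesz potentials, and ends with the
eigenvalues of the linearized operator. The comparison of concentrations, Theorem \ref{thm:rate} and
Corollary \ref{cor} are proved in Section 3. In Section 4 we follow the Fourier coefficients of the
solution in time and prove the other two theorems.

\section{Orthogonal polynomials and Riesz potentials on the unit ball}

We first recall a basis of orthogonal polynomials and the way in which the gradient and the Riesz
potential act on it. The two are combined in the last subsection.

\subsection{Orthogonal polynomials}
Let $\{Y_\nu^\ell\}$ be a basis, orthonormal on the sphere, of the homogeneous harmonic polynomials of
degree $\ell$. With $P_j^{(\cdot,\cdot)}$ denoting the Jacobi polynomials, let
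$$
 P^\mu_{j,\ell,\nu}(x):=P_j^{(\mu,\ell+\frac{d-2}2)}(2|x|^2-1)\,Y_\nu^\ell(x),\qquad j,\ell\ge0 .
$$
These polynomials, of degree $2j+\ell$, form an orthogonal basis of $L^2(\varpi_\mu)$ \cite{DX}. Their
gradients are orthogonal in $L^2(\varpi_{\mu+1})$. More precisely, by \cite[Lemma 2.5]{PX} and its proof,
$P=P^\mu_{j,\ell,\nu}$ satisfies
\begin{equation}\label{eq:grad}
 -\dv(\varpi_{\mu+1}\nabla P)=\big[4j(j+\ell+\mu+\tfrac d2)+2\ell(\mu+1)\big]\varpi_\mu P .
\end{equation}
Since $\varpi_{\mu+1}\in W^{1,1}(\RR^d)$, this holds in the sense of distributions on all of $\RR^d$.

For $\mu=-s$ we normalize the basis and list it as $\{P_k\}$, so that $\int P_k^2\varpi_{-s}=1$. We call
$(j,\ell)$ the type of $P_k$, write $n_k=2j+\ell$ for its degree, and set
$\wh w_k:=\int wP_k\varpi_{-s}$. There are at most $c\,n^d$ indices with $n_k\le n$, $n\ge1$. If $w$ is
smooth on the closed ball, then $\wh w_k$ decays faster than any power of $n_k$, by
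\cite[Corollary 1.3]{PX}. By the inequalities of Markov and Nikolskii, the $C^3(\BB^d)$ norm of $P_k$
grows at most as a power of $n_k$. We can therefore fix functions $\phi_k\in C^3(\RR^d)$, supported in
$\{|x|\le2\}$, such that
\begin{equation}\label{eq:ext}
 \phi_k=P_k\ \text{ on }\BB^d,\qquad \|\phi_k\|_{C^3}\le c\,(n_k+1)^c .
\end{equation}

\subsection{Riesz potentials}
We use three elementary estimates. Splitting the kernel at a suitable radius gives
\begin{equation}\label{eq:Ksup}
 \|Kh\|_\infty\le c\,\|h\|_1^{2s/d}\|h\|_\infty^{\alpha/d}.
\end{equation}
Next, let $w_\sigma(x):=|1-|x|^2|^{-\sigma}\one_{\{|x|\le2\}}$ with $0\le\sigma<\min\{1,2s\}$. Its
integral over any ball of radius $r$ is $O(r^{d-\sigma})$, so that
$\int_{|x-y|<r}K(x-y)w_\sigma(y)dy=O(r^{2s-\sigma})$ uniformly in $x$. Hence
\begin{equation}\label{eq:Kw}
 Kh \text{ is bounded and continuous whenever } |h|\le w_\sigma .
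\end{equation}
This applies, in particular, with $\sigma=s$. Finally, if $w\ge0$, and $w>0$ where $h\ne0$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur}
 \|h\|_*^2\le\|\CK w\|_\infty\int_{\{h\ne0\}} h^2/w .
\end{equation}

\begin{lem}\label{lem:riesz}
If $P_k$ is of type $(j,\ell)$, then $K(\varpi_{-s}P_k)=\kappa_kP_k$ on $\BB^d$, where
$$
 \kappa_k=4^{-s}\,\frac{\Gamma(1-s+j)\,\Gamma(\frac d2-s+j+\ell)}{j!\,\Gamma(\frac d2+j+\ell)} .
$$
Consequently, for $w\in L^2(\varpi_{-s})$,
\begin{equation}\label{eq:parseval}
 \|w\varpi_{-s}\|_*^2\le c\sum_k(n_k+1)^{-s}\,\wh w_k^{\,2}.
\end{equation}
\end{lem}

\begin{proof}
By \cite[Theorem 3]{DKK}, for $\sigma>0$ and $|x|<1$,
\begin{equation}\label{eq:DKK}
 (-\Delta)^\sigma\big(\varpi_\sigma P^\sigma_{j,\ell,\nu}\big)
 =4^\sigma\,\frac{\Gamma(1+\sigma+j)\,\Gamma(\frac d2+\sigma+j+\ell)}{j!\,\Gamma(\frac d2+j+\ell)}\,
 P^\sigma_{j,\ell,\nu}.
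\end{equation}
Integrate against a test function supported in the open ball, and move $(-\Delta)^\sigma$ onto the test
function. As $d\ge2$, both sides are then analytic for $\operatorname{Re}\sigma>-1$, and we may set
$\sigma=-s$. It follows that $\|w\varpi_{-s}\|_*^2=a^{-1}\sum\kappa_k\wh w_k^{\,2}$ for polynomials $w$,
and for all $w\in L^2(\varpi_{-s})$ by \eqref{eq:Kw}, \eqref{eq:schur} and density. Since
$j+\ell\ge n_k/2$, we have $\kappa_k\le c(n_k+1)^{-s}$.
\end{proof}

For the rest of the paper we let
$$
 \psi(x):=(|x|^2-1)_+,\qquad \zeta(x):=\CK\rho_\infty(x)-\CK\rho_\infty(0)+\tfrac12|x|^2 .
$$

\begin{lem}\label{lem:zeta}
The function $\zeta$ is $C^1$ and vanishes on $\BB^d$. Moreover,
$$
 x\cdot\nabla\zeta\ge\psi\qquad\text{and}\qquad 0\le\zeta\le c\,\psi^{1+s}.
$$
\end{lem}

\begin{proof}
Since $|\nabla\rho_\infty|\le c\,\varpi_{-s}$, the radial function $\zeta$ is $C^1$ by \eqref{eq:Kw}. By
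\eqref{eq:DKK} with $\sigma=1-s$ and $j=\ell=0$, and by the choice of $a$, we have $\Delta\zeta=0$ in the
ball. Thus $\zeta=0$ there. For $r=|x|>1$,
$$
 0\le\Delta\zeta(x)-d=c\int\frac{\rho_\infty(y)}{|x-y|^{d+2-2s}}\,dy\le c\,(r-1)^{s-1},
$$
because $\rho_\infty(y)\le c|x-y|^{1-s}$ and $|x-y|\ge r-1$ for $y\in\BB^d$. Integrating
$(r^{d-1}\zeta')'=r^{d-1}\Delta\zeta$ from $r=1$, we find
$r-r^{1-d}\le\zeta'(r)\le c(r-1)+c(r-1)^s$, which implies both claims.
\end{proof}

The lemma confirms that $U$ is a solution. It also shows that, for a bounded probability density $\rho$,
\begin{equation}\label{eq:energy}
 E(\rho)-E(\rho_\infty)=\tfrac12\|\rho-\rho_\infty\|_*^2+\int\zeta\rho .
\end{equation}

\subsection{The linearized operator}
For $\phi\in C^{1,1}_{\rm loc}(\RR^d)$, define
\begin{align*}
 \omega_\phi(x,y)&:=\frac{(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))}{|x-y|^2},\\
 Q_\phi(f)&:=\frac\alpha2\iint\CK(x-y)\,\omega_\phi(x,y)f(x)f(y)\,dx\,dy,\\
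 \CL\phi(x)&:=x\cdot\nabla\phi(x)-\alpha\int\CK(x-y)\,\omega_\phi(x,y)\rho_\infty(y)\,dy .
\end{align*}
As we shall see in \eqref{eq:weak-f}, $\CL$ and $Q_\phi$ are the linear and the quadratic parts of the
equation near $\rho_\infty$. Since $\nabla\CK(x)=-\alpha\CK(x)x/|x|^2$, an integration by parts in $y$
gives
\begin{equation}\label{eq:L}
 \CL\phi=\nabla\zeta\cdot\nabla\phi-\CK\dv(\rho_\infty\nabla\phi).
\end{equation}

\begin{prop}\label{prop:spectrum}
Let $P_k$ be of type $(j,\ell)$. Let $\Lambda_k=0$ if $j=\ell=0$, and otherwise
$$
 \Lambda_k=\Big(\ell+\frac{2j(j+\ell+\frac d2-s)}{1-s}\Big)\frac{(1-s)_j}{j!}\,
 \frac{(\frac d2+1-s)_{j+\ell-1}}{(\frac d2+1)_{j+\ell-1}} .
$$
Then
\begin{equation}\label{eq:eigen}
 |\CL\phi_k-\Lambda_k\phi_k|\le c\,(n_k+1)^c\,\psi\qquad\text{on }\RR^d .
\end{equation}
If $j=0$ and $\ell\ge1$, then $\Lambda_k=\lambda_\ell$, and $\lambda_\ell$ increases strictly to infinity.
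If $j\ge1$, then $\Lambda_k\ge\beta>2$.
\end{prop}

\begin{proof}
On $\BB^d$ we have $\nabla\zeta=0$. Applying \eqref{eq:grad} with $\mu=-s$ and then Lemma \ref{lem:riesz}
in \eqref{eq:L}, we obtain there
$$
 \CL\phi_k=\frac ba\big[4j(j+\ell+\tfrac d2-s)+2\ell(1-s)\big]\kappa_kP_k=\Lambda_kP_k .
$$
In the integral that defines $\CL\phi_k$, substitute $y=x-z$. The function $\omega_{\phi_k}(x,x-z)$ and
its gradient in $x$ are bounded by $c\|\phi_k\|_{C^3}$, and $\CK(\rho_\infty+|\nabla\rho_\infty|)$ is
bounded by \eqref{eq:Kw}. Hence, by \eqref{eq:ext}, $\CL\phi_k-\Lambda_k\phi_k$ is Lipschitz on $\RR^d$
with constant $c(n_k+1)^c$. It vanishes on the ball, and $(|x|-1)_+\le\psi$. This proves \eqref{eq:eigen}.

Next,
$$
 \frac{\lambda_{\ell+1}}{\lambda_\ell}=\frac{(\ell+1)(\frac d2+\ell-s)}{\ell(\frac d2+\ell)}>1,
$$
since $\frac d2+\ell>s(\ell+1)$, and $\lambda_\ell$ is of order $\ell^{1-s}$. For $j\ge1$, we drop the
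summand $\ell$ from the first factor of $\Lambda_k$ and get
$$
 \Lambda_k\ge\beta\,\frac{(2-s)_{j-1}}{(1)_{j-1}}\,
 \frac{(\frac d2+2-s)_{j+\ell-1}}{(\frac d2+1)_{j+\ell-1}}\ge\beta,
$$
which is the last claim.
\end{proof}

\section{Comparison of concentrations and convergence}

For a nonnegative $h\in L^1(\RR^d)$, let $h^*$ be its symmetric decreasing rearrangement and
$$
 F(z,h):=\int(h-z)_+,\qquad z\ge0 .
$$
We write $h\prec V$ if $F(z,h)\le F(z,V)$ for all $z\ge0$. This implies $\|h\|_p\le\|V\|_p$ for
$1\le p\le\infty$. Below, $V$ is always one of the functions $U(t)$, $t>0$.

Suppose that $F(z,h)\le F(z,V)+\delta$ for all $z\ge0$, where $\delta\ge0$. Let $B$ be a ball centered at
the origin and $z$ the value of $V$ on its boundary. Then
$\int_Bh^*\le F(z,h)+z|B|\le\int_BV+\delta$. By the layer cake formula,
\begin{equation}\label{eq:HL}
 \int(h^*-V)\chi\le\delta\|\chi\|_\infty
\end{equation}
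for every bounded, nonnegative, radially nonincreasing $\chi$. We also need the Riesz rearrangement
inequality \cite[Theorem 3.7]{LL}, $\int h_1(h_2*h_3)\le\int h_1^*(h_2^**h_3^*)$, and the fact that a
convolution of nonnegative, radially nonincreasing functions is radially nonincreasing. If $h\prec V$,
they give, together with \eqref{eq:HL} for $\delta=0$,
\begin{equation}\label{eq:energy-comp}
 \int hKh\le\int h^*Kh^*\le\int VKh^*\le\int VKV .
\end{equation}

The Dirichlet form of $(-\Delta)^{1-s}$ is
$$
 \CD(h_1,h_2)=\frac12\iint(h_1(x)-h_1(y))(h_2(x)-h_2(y))J(x-y)\,dx\,dy,
$$
where $J(x)$ is a positive multiple of $|x|^{-d-2+2s}$. For $z>0$, define
$$
 G(z,h):=\iint_{h(x)>z\ge h(y)}(h(x)-h(y))J(x-y)\,dx\,dy\in[0,\infty].
$$
We first show that \eqref{eq:class} is enough to justify the chain rule. The argument is a commutator
estimate in the manner of \cite{CET}.

\begin{lem}\label{lem:chain}
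Every solution belongs to $C((0,\infty);L^1)$ and, for $z>0$ and $0<t_1<t_2$,
\begin{equation}\label{eq:level}
 F(z,u(t_2))-F(z,u(t_1))\le-z\int_{t_1}^{t_2}G(z,u(t))\,dt .
\end{equation}
For the Barenblatt solution, $\frac{d}{dt}F(z,U(t))=-z\,G(z,U(t))$.
\end{lem}

\begin{proof}
By weak continuity, the $L^\infty$ bound in \eqref{eq:class} holds at every positive time. Let
$v=\nabla Ku$. Since $u(t)$ has unit mass and $|\xi|^{2-4s}$ is locally integrable, \eqref{eq:class}
implies $v\in L^2(t_1,t_2;H^s)$. Let $\Phi$ be smooth with $\Phi(0)=\Phi'(0)=0$, and let
$\Psi(r)=\int_0^ry\Phi''(y)dy$. A subscript $\ve$ denotes convolution in $x$ with a standard mollifier.
We multiply $\partial_tu_\ve=\dv(uv)_\ve$ by $\Phi'(u_\ve)$ and obtain
$$
 \int\Phi(u_\ve)\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\CD(\Psi(u_\ve),u_\ve)\,dt
 -\int_{t_1}^{t_2}\!\!\int\Phi''(u_\ve)\nabla u_\ve\cdot\big((uv)_\ve-u_\ve v_\ve\big)\,dx\,dt .
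$$
Here
$$
 \|(uv)_\ve-u_\ve v_\ve\|_2\le\|u\|_\infty\sup_{|y|\le2\ve}\|v(\cdot+y)-v\|_2
 \le c\,\ve^s\|u\|_\infty\|v\|_{H^s},
$$
while $\ve^s\nabla u_\ve\to0$ in $L^2(t_1,t_2;L^2)$, by Plancherel's theorem and dominated convergence.
Thus the last term tends to zero. In $L^2(t_1,t_2;H^{1-s})$, we have $u_\ve\to u$ strongly and
$\Psi(u_\ve)\to\Psi(u)$ weakly, as $\Psi$ is locally Lipschitz. Therefore
\begin{equation}\label{eq:chain}
 \int\Phi(u(t_2))-\int\Phi(u(t_1))=-\int_{t_1}^{t_2}\CD(\Psi(u),u)\,dt .
\end{equation}
The choice $\Phi(r)=r^2$ shows that $\|u(t)\|_2$ is continuous. Hence $u$ is continuous in $L^2$ and,
the mass being constant, in $L^1$. Now let $\Phi''\ge0$ have integral one and support in $(z,z+1/m)$.
Then $\Psi$ is nondecreasing and, as $m\to\infty$, $\Phi(r)\to(r-z)_+$ and $\Psi(r)\to z\one_{\{r>z\}}$.
Fatou's lemma turns \eqref{eq:chain} into \eqref{eq:level}.

Finally, $U$ is smooth near the set $\{U\ge z\}$, and $\{U(t)=z\}$ is a null set. By the divergence
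theorem,
$$
 \frac d{dt}F(z,U)=\int_{\{U>z\}}\dv(U\nabla KU)=-z\int_{\{U>z\}}(-\Delta)^{1-s}U=-z\,G(z,U),
$$
since the pairs $(x,y)$ with both points in $\{U>z\}$ cancel in the singular integral.
\end{proof}

\begin{lem}\label{lem:touch}
Let $h$ be a probability density. If $F(\cdot,h)-F(\cdot,V)$ attains its maximum over $[0,\infty)$ at
$z>0$, then $\{h=z\}$ is a null set and $G(z,h)\ge G(z,V)$.
\end{lem}

\begin{proof}
Let $\delta$ be the maximum. It is nonnegative, since the difference vanishes at $0$. The left and right
derivatives of $F(\cdot,h)$ at $z$ are $-|\{h\ge z\}|$ and $-|\{h>z\}|$, and $F(\cdot,V)$ has derivative
$-|\{V>z\}|$. At a maximum we must have
$$
 |\{h\ge z\}|\le|\{V>z\}|\le|\{h>z\}|,
$$
so that the three numbers are equal. Thus $\{h=z\}$ is a null set and, with $S=\{h>z\}$ and
$S^*=\{V>z\}$, we have $|S|=|S^*|$ and $\int_Sh-\int_{S^*}V=\delta$.

Let $G_m$ be defined as $G$, with the integrable kernel $J_m=\min\{J,m\}$ in place of $J$. By antisymmetry
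on $S\times S$ and the Riesz inequality,
$$
 G_m(z,h)=\|J_m\|_1\int_Sh-\int h\,(J_m*\one_S)\ge\|J_m\|_1\int_Sh-\int h^*\chi,
$$
where $\chi=J_m*\one_{S^*}$. Similarly, $G_m(z,V)=\|J_m\|_1\int_{S^*}V-\int V\chi$. Since
$\|\chi\|_\infty\le\|J_m\|_1$, it follows from \eqref{eq:HL} that
$$
 G_m(z,h)-G_m(z,V)\ge\delta\|J_m\|_1-\int(h^*-V)\chi\ge0 .
$$
We conclude by monotone convergence as $m\to\infty$.
\end{proof}

\begin{prop}\label{prop:comparison}
Let $u$ be a solution.
\begin{enumerate}
\item Let $t_1\ge0$ and $T>0$. If $u\in C([t_1,\infty);L^1)$ and $u(t_1)\prec U(T)$, then
$u(t_1+t)\prec U(T+t)$ for all $t>0$.
\item For every $t>0$, $u(t)\prec U(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that (1) fails. Then, for some $t_2>0$ and $\ve>0$, the continuous function
$$
 (z,t)\mapsto F(z,u(t_1+t))-F(z,U(T+t))-\ve t
$$
has a positive supremum on $[0,\infty)\times[0,t_2]$. Its first term tends to zero as $z\to\infty$,
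uniformly in $t$, so the supremum is attained at a point $(z,t)$. The function is not positive for $z=0$
or $t=0$, whence $z>0$ and $t>0$. Let $h=u(t_1+t)$ and $V=U(T+t)$. Lemma \ref{lem:touch} applies to them.
Since $\{h=z\}$ is a null set, continuity in $L^1$ and Fatou's lemma give
$\liminf_{t'\to t}G(z,u(t_1+t'))\ge G(z,h)$. For $0<t'<t$, the maximality and \eqref{eq:level} imply
$$
 F(z,V)-F(z,U(T+t'))+\ve(t-t')\le-z\int_{t'}^tG(z,u(t_1+t''))\,dt'' .
$$
Dividing by $t-t'$ and letting $t'\to t$, we obtain $-zG(z,V)+\ve\le-zG(z,h)$. As $G(z,V)$ is finite,
this contradicts Lemma \ref{lem:touch}.

For (2), let $0<t_1<t$ and $M=\|u(t_1)\|_\infty$. Then $F(z,u(t_1))\le(1-z/M)_+$, whereas
$F(z,U(T))\ge(1-z|\operatorname{supp}U(T)|)_+$. Hence $u(t_1)\prec U(T)$ for all small $T$, and
$u(t)\prec U(T+t-t_1)$ by (1). We let $T\to0$ and then $t_1\to0$.
\end{proof}

\begin{lem}\label{lem:moments}
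Let $p\in\{2,4\}$ and let $u$ be a solution with $m_p(u_0)<\infty$. Then $m_p(u(t))$ is locally bounded on
$[0,\infty)$. If $\phi\in C^{1,1}_{\rm loc}$ and $|\nabla^2\phi|\le C(1+|x|^{p-2})$, then
\begin{equation}\label{eq:weak-u}
 \int\phi\,u(t)-\int\phi\,du_0=a\int_0^tQ_\phi(u(t'))\,dt' .
\end{equation}
In particular, $\int x\,u(t)=\bar x$ and
\begin{equation}\label{eq:m2}
 m_2(u(t))=m_2(u_0)+\alpha\int_0^t\!\!\int uKu\,dx\,dt' .
\end{equation}
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty$ we have $-\int h\nabla\phi\cdot\nabla Kh=aQ_\phi(h)$. This follows by symmetrizing
the kernel if $h\in C_c^\infty$, and by density if $h\in L^1\cap H^{1-s}$. By Proposition
\ref{prop:comparison} and \eqref{eq:Ksup}, $\|Ku(t)\|_\infty\le c\,t^{-\alpha/\beta}$, which is integrable
at $t=0$. Thus \eqref{eq:weak-u} holds for $\phi\in C_c^\infty$ and, by mollification, for compactly
supported $\phi\in C^{1,1}$.

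For a general $\phi$, we use $\phi^L=\chi(\cdot/L)\phi$, $L\ge1$, where $\chi\ge0$ is a smooth cutoff equal
to one near the origin. The bound on the Hessian holds for $\phi^L$ uniformly in $L$, so that
$|\omega_{\phi^L}(x,y)|\le C(1+|x|^{p-2}+|y|^{p-2})$ and
$$
 |Q_{\phi^L}(u(t))|\le C\,t^{-\alpha/\beta}\int(1+|x|^{p-2})\,u(t).
$$
With $\phi=|x|^p$, Fatou's lemma now bounds $m_p(u(t))$, first for $p=2$ and then for $p=4$. After that,
\eqref{eq:weak-u} follows by dominated convergence. Finally, $\omega_\phi=0$ for linear $\phi$, and
$\omega_\phi=2$ for $\phi=|x|^2$.
\end{proof}

For a probability density $\rho$ with finite second moment, we write from now on
$$
 f:=\rho-\rho_\infty,\qquad g:=\rho\,\one_{\{|x|>1\}},\qquad X:=m_2(\rho)-m_2(\rho_\infty).
$$
The quantity $X$ is linear in $f$. Under the constraint $\rho\prec\rho_\infty$, however, it dominates
quantities that are quadratic in $f$.

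\begin{lem}\label{lem:static}
If $\rho\prec\rho_\infty$, then $E(\rho)-E(\rho_\infty)\le X/2$, $W_2(\rho,\rho_\infty)^2\le X$ and
\begin{equation}\label{eq:static}
 \|f\|_1^2+\int f^2\,\big|1-|x|^2\big|^s+\int\psi\rho\le c\,X .
\end{equation}
\end{lem}

\begin{proof}
The first inequality is a consequence of \eqref{eq:energy-comp}. Let $q=\frac{2-s}{1-s}>2$ and
$\Phi(r)=\frac b{2q}(r/b)^q$, so that $\Phi'(\rho_\infty)=\frac12(1-|x|^2)_+$. Since
$\|\rho\|_q\le\|\rho_\infty\|_q$ and $\int f=0$,
\begin{align*}
 \frac X2\ge\CH&:=\int\big(\Phi(\rho)-\Phi(\rho_\infty)\big)+\frac X2\\
 &\phantom{:}=\int\big(\Phi(\rho)-\Phi(\rho_\infty)-\Phi'(\rho_\infty)f\big)+\frac12\int\psi\rho .
\end{align*}
Thus $\rho_\infty$ also minimizes $\int\Phi(\rho)+\frac12m_2(\rho)$, the entropy of the local porous
medium equation with exponent $q$, and $\CH$ is the excess of this entropy over its minimum. The
Talagrand type inequality of Otto \cite{O} states that $W_2(\rho,\rho_\infty)^2\le2\CH$, which proves the
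second inequality.

As $q>2$, the first integrand in the last line is at least $c\,\rho_\infty^{q-2}f^2=c\,\varpi_sf^2$ in the
ball, and it equals $c\,g^q$ outside. Hence $\int\varpi_sf^2+\int g^q+\int\psi g\le cX$. Outside the ball
$f^2\psi^s=(g^q)^{1-s}(\psi g)^s$, and H\"older's inequality applies. Finally,
$\|f\|_1\le2\int_{\BB^d}|f|\le2(\int\varpi_sf^2)^{1/2}(\int\varpi_{-s})^{1/2}$.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:rate}}.
We apply \eqref{eq:m2} to $u$ and to $U$. By Proposition \ref{prop:comparison} and
\eqref{eq:energy-comp}, the function
\begin{equation}\label{eq:monotone}
 m_2(u(t))-m_2(U(t))=e^{2\tau}X(\tau)
\end{equation}
is nonincreasing, and it tends to $m_2(u_0)$ as $t\to0$. Therefore
\begin{equation}\label{eq:X}
 X(\tau)\le m_2(u_0)\,e^{-2\tau}.
\end{equation}
The relation $\prec$ and the $L^1$ norm are invariant under the scaling \eqref{eq:rescale}. Hence
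$\rho(\tau)\prec\rho_\infty$, and Lemma \ref{lem:static} gives \eqref{eq:rate1} and \eqref{eq:rate2}.
\qed

\medskip\noindent
{\it Proof of Corollary \ref{cor}}.
The first assertion follows from $u(t)\prec U(t)$, and the second one is the case $m_2(u_0)=0$ of
\eqref{eq:rate2}.
\qed

\section{Fourier orthogonal expansions and asymptotics}

In this section $\rho(\tau)$ is a rescaled solution with finite second moment, and $\tau_0\ge0$ is such
that
\begin{equation}\label{eq:standing}
 \rho(\tau)\prec\rho_\infty\quad\text{and}\quad X(\tau)\le1,\qquad\tau\ge\tau_0 .
\end{equation}
Such a $\tau_0$ exists by the previous section. Note that $|f|\le b$. The proof of Lemma
\ref{lem:moments}, applied to the rescaled equation, gives
$\frac d{d\tau}\int\phi\rho=-\int\rho\,x\cdot\nabla\phi+Q_\phi(\rho)$ for the same functions $\phi$; the
integral on the left is locally absolutely continuous in $\tau$. We subtract the same identity for
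$\rho_\infty$ and obtain
\begin{equation}\label{eq:weak-f}
 \frac d{d\tau}\int\phi f=-\int f\,\CL\phi+Q_\phi(f).
\end{equation}
For $\phi=|x|^2$ we have $\frac d{d\tau}m_2(\rho)=-\beta m_2(\rho)+2\alpha E(\rho)$ and hence, by
\eqref{eq:energy},
\begin{equation}\label{eq:X'}
 X'=-\beta X+\alpha\|f\|_*^2+2\alpha\int\zeta\rho .
\end{equation}

An orthogonal expansion sees only the part of $f$ that lies in the ball. The next lemma shows that the
other part is of higher order.

\begin{lem}\label{lem:outside}
There is a $\theta\in(0,s/d]$, depending only on $d$ and $s$, such that, under \eqref{eq:standing},
$$
 \|g\|_*^2\le c\,X^{1+2\theta},\qquad \big\|\,|f|\,\big\|_*^2\le c\,X,\qquad
 \big\|\CK|f|\big\|_\infty\le c\,X^\theta .
$$
\end{lem}

\begin{proof}
We may assume $X>0$. Fix $\sigma$ with $s<\sigma<\min\{1,2s\}$. For $0<\delta\le1$, split $g=g_1+g_2$ with
$g_1=g\one_{\{\psi\le\delta\}}$. We use \eqref{eq:schur} with
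$w=\psi^{-s}\one_{\{0<\psi\le\delta\}}\le\delta^{\sigma-s}w_\sigma$. By \eqref{eq:Kw} and
\eqref{eq:static}, it gives $\|g_1\|_*^2\le c\,\delta^{\sigma-s}X$. Since $\|g_2\|_1\le cX/\delta$ and
$g_2\le b$, it follows from \eqref{eq:Ksup} that $\|g_2\|_*^2\le c(X/\delta)^{1+2s/d}$. With
$\delta=X^{s/(2d)}$ both bounds are powers of $X$ with exponents larger than one, which proves the first
estimate. The second one follows from the first, and from \eqref{eq:schur} for $h=|f|\one_{\BB^d}$ and
$w=\varpi_{-s}$. The third one follows from \eqref{eq:Ksup} and $\|f\|_1\le cX^{1/2}$.
\end{proof}

Let $A_k(\tau):=\int\phi_kf(\tau)$. If $n_k\le2$, then $|\phi_k-P_k|\le c\,\psi$ on $\RR^d$, so that
\begin{equation}\label{eq:low}
 \Big|A_k-\int_{\RR^d}P_kf\Big|\le c\,X,\qquad n_k\le2 .
\end{equation}

\begin{prop}\label{prop:modes}
Under \eqref{eq:standing}, for every $k$ and almost every $\tau\ge\tau_0$,
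\begin{equation}\label{eq:modes}
 |A_k'+\Lambda_kA_k|\le c\,(n_k+1)^c\,X .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:weak-f}, $A_k'+\Lambda_kA_k=-\int f(\CL\phi_k-\Lambda_k\phi_k)+Q_{\phi_k}(f)$. By
\eqref{eq:eigen}, the first term is at most $c(n_k+1)^c\int\psi\rho$ in absolute value, and the second is
at most $c\|\phi_k\|_{C^2}\|\,|f|\,\|_*^2$. It remains to use \eqref{eq:ext}, \eqref{eq:static} and Lemma
\ref{lem:outside}.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:expansion}}.
We integrate \eqref{eq:modes}, using \eqref{eq:X} and $|A_k(\tau_0)|\le2\|\phi_k\|_\infty$. If
$\Lambda_k\ge2$, we get
\begin{equation}\label{eq:fast}
 |A_k(\tau)|\le C(n_k+1)^c(1+\tau)e^{-2\tau},
\end{equation}
with $C$ independent of $k$. By \eqref{eq:low} and $\int f=0$, this also holds if $n_k=0$. By Proposition
\ref{prop:spectrum}, the remaining indices are finite in number and of type $(0,\ell)$ with $\ell\ge1$ and
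$\lambda_\ell<2$. For these, $e^{\lambda_\ell\tau}A_k(\tau)$ has a limit $\gamma_k$, and
\begin{equation}\label{eq:slow}
 A_k(\tau)=\gamma_ke^{-\lambda_\ell\tau}+O(e^{-2\tau}).
\end{equation}
Define $H_\ell:=\sum\gamma_kP_k$, where the sum is over the indices of type $(0,\ell)$.

Let $\phi\in C_c^\infty(\RR^d)$. Its coefficients $\wh\phi_k=\int\phi P_k\varpi_{-s}$ decay rapidly, so
that $\sum\wh\phi_k\phi_k$ converges in $C^3(\RR^d)$. The difference between $\phi$ and this sum is
Lipschitz and vanishes on the ball, and thus it is bounded by $C\psi$. By \eqref{eq:static},
$$
 \int\phi f=\sum_k\wh\phi_kA_k+O(X).
$$
Inserting \eqref{eq:fast} and \eqref{eq:slow}, we obtain \eqref{eq:expansion}. If $n_k=1$, then
$\int P_kf=e^{-\tau}P_k(\bar x)$ by Lemma \ref{lem:moments}. Hence, by \eqref{eq:low},
$\gamma_k=P_k(\bar x)=-\int P_k\,\bar x\cdot\nabla\rho_\infty$. Since $\bar x\cdot\nabla\rho_\infty$ is
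the product of $\varpi_{-s}$ and a linear form, this identifies $H_1$.
\qed

\medskip

The estimate in norm requires one more step, which concerns the last term of \eqref{eq:X'}. This is where
the fourth moment is needed.

\begin{lem}\label{lem:N}
Let $m_4(u_0)<\infty$ and $N(\tau):=\int\psi^2\rho(\tau)$. Then, under \eqref{eq:standing},
$$
 N'\le-4N+c\,X^{1+\theta}\qquad\text{and}\qquad\int\zeta\rho\le c\,X^{1-s}N^s .
$$
\end{lem}

\begin{proof}
We take $\phi=\psi^2$ in \eqref{eq:weak-f}. It vanishes on the ball, so that $\int\phi f=N$. By
\eqref{eq:L} and Lemma \ref{lem:zeta}, $\CL\phi=4\psi\,x\cdot\nabla\zeta\ge4\psi^2$, and $\CL\phi=0$ on the
ball. Thus $\int f\CL\phi\ge4N$. Furthermore, $\omega_\phi(x,y)=0$ if both points are in the ball, and
$|\omega_\phi(x,y)|\le c\max\{|x|,|y|\}^2$ in general. By symmetry in $x$ and $y$,
$$
 |Q_\phi(f)|\le c\int(1+\psi)\,g\,\CK|f|
 \le c\,\|g\|_*\big\|\,|f|\,\big\|_*+c\,\big\|\CK|f|\big\|_\infty\int\psi\rho\le c\,X^{1+\theta},
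$$
where we used Lemma \ref{lem:outside} and \eqref{eq:static}. The second estimate follows from
$\zeta\le c\,\psi^{1-s}(\psi^2)^s$ and H\"older's inequality.
\end{proof}

\medskip\noindent
{\it Proof of Theorem \ref{thm:centered}}.
Let $r(\tau):=f(\tau)-e^{-\lambda_2\tau}H_2\varpi_{-s}$ and write $r=g+w\varpi_{-s}$, where
$w=\varpi_sf-e^{-\lambda_2\tau}H_2$ on the ball. Let $\gamma_k^*=\gamma_k$ for the indices of type $(0,2)$
and $\gamma_k^*=0$ for all others. Then
$$
 \wh w_k=\big(A_k-\gamma_k^*e^{-\lambda_2\tau}\big)-\int\phi_kg .
$$
Fix $\lambda$ with $\lambda_2<\lambda<\min\{2,\lambda_3\}$. Since $\bar x=0$, we have $H_1=0$. By
\eqref{eq:fast} and \eqref{eq:slow}, the term in parentheses is bounded by $C(n_k+1)^ce^{-\lambda\tau}$
for every $k$. By Lemma \ref{lem:outside},
$|\int\phi_kg|\le c\|\phi_k\|_{H^s}\|g\|_*\le c(n_k+1)^cX^{1/2+\theta}$.

We split the sum in \eqref{eq:parseval} at a degree $n\ge2$, and use these bounds for $n_k\le n$. For
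$n_k>n$, the numbers $\wh w_k$ are the coefficients of $\varpi_sf$, and the sum of their squares is at
most $\int\varpi_sf^2\le cX$. Consequently,
$$
 \|r\|_*^2\le C\,n^c\big(e^{-2\lambda\tau}+X^{1+2\theta}\big)+c\,n^{-s}X .
$$
We choose $n$ of the order of $e^{\delta\tau}$ with a sufficiently small $\delta>0$. As
$X^{2\theta}\le Ce^{-4\theta\tau}$ by \eqref{eq:X}, there is an $\eta_1>0$ such that
\begin{equation}\label{eq:r}
 \|r\|_*^2\le C\,e^{-\eta_1\tau}\big(X+e^{-2\lambda_2\tau}\big).
\end{equation}

Now fix $\ve\in(0,\theta]$ with $4-\ve>2\lambda_2$, and let $Z:=X+e^{\ve\tau}N$. By Lemma \ref{lem:N} and
\eqref{eq:X},
\begin{equation}\label{eq:NZ}
 (e^{\ve\tau}N)'\le-(4-\ve)e^{\ve\tau}N+Ce^{-\theta\tau}X,\qquad
 \int\zeta\rho\le c\,e^{-s\ve\tau}Z .
\end{equation}
Moreover, $\|f\|_*^2\le2\|r\|_*^2+Ce^{-2\lambda_2\tau}$. Combining these with \eqref{eq:X'} and
\eqref{eq:r}, we obtain, for some $\eta_2>0$,
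$$
 Z'\le-\min\{\beta,4-\ve\}\,Z+Ce^{-\eta_2\tau}Z+Ce^{-2\lambda_2\tau}.
$$
Since $2\lambda_2=4\beta/(d+2)$, the minimum is larger than $2\lambda_2$ for $d\ge3$ and equal to it for
$d=2$. The coefficient $e^{-\eta_2\tau}$ is integrable, and Gronwall's inequality gives
$$
 Z\le Ce^{-2\lambda_2\tau}\quad(d\ge3),\qquad Z\le C(1+\tau)e^{-2\lambda_2\tau}\quad(d=2).
$$
In both cases \eqref{eq:r} implies \eqref{eq:centered1}. The bound for the energy then follows from
\eqref{eq:energy} and \eqref{eq:NZ}. Finally, $\|f\|_1^2\le cZ$ and
$e^{-\lambda_2\tau}=(a\beta t)^{-2/(d+2)}$, which gives \eqref{eq:centered2}.

It remains to find a solution with $H_2\ne0$. For a small $\ve>0$, let
$$
 u_0(x)=\rho_\infty(e^{-\ve}x_1,e^{\ve}x_2,x_3,\ldots,x_d),
$$
and let $u$ be the solution of \cite{LMS}. Since $\|u(t)\|_2\le\|u_0\|_2$, it is continuous at $t=0$ in
$L^2$, and hence in $L^1$. Let $T$ be defined by $R(T)=1$. The functions $u_0$ and $U(T)=\rho_\infty$ are
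equimeasurable, so that $\tilde u(t):=u(t-T)\prec U(t)$ for $t\ge T$, by Proposition
\ref{prop:comparison}. We rescale $\tilde u$ by \eqref{eq:rescale} and mark the resulting quantities, which
are defined for $\tau\ge0$, with a tilde. The function \eqref{eq:monotone} is again nonincreasing, whence
$$
 \tilde X(\tau)\le e^{-2\tau}\tilde X(0)=\tfrac2d\,m_2(\rho_\infty)(\cosh2\ve-1)\,e^{-2\tau}
 \le c\,\ve^2e^{-2\tau}.
$$
Thus \eqref{eq:standing} holds with $\tau_0=0$. We may choose the basis so that one $P_k$ is a positive
multiple of $x_1^2-x_2^2$. Then $\int P_k\tilde f(0)=c\sinh2\ve$, and \eqref{eq:low} and \eqref{eq:modes}
show that
$$
 \Big|\lim_{\tau\to\infty}e^{\lambda_2\tau}\tilde A_k(\tau)-\int P_k\tilde f(0)\Big|\le c\,\ve^2 .
$$
The limit is therefore not zero if $\ve$ is small. Since $R(t+T)/R(t)=1+O(1/t)$, we have
$$
 A_k(\log R(t))-\tilde A_k(\log R(t+T))
 =\int\Big[\phi_k\Big(\frac x{R(t)}\Big)-\phi_k\Big(\frac x{R(t+T)}\Big)\Big]u(x,t)\,dx=O(1/t),
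$$
which is $o(t^{-2/(d+2)})$. Hence the limit above is $\gamma_k$, and $H_2\ne0$. For this solution,
\eqref{eq:centered1} and \eqref{eq:expansion} show that $e^{\lambda_2\tau}\|f\|_*$ and
$t^{2/(d+2)}\|u(t)-U(t)\|_1$ stay away from zero for large time.
\qed

\medskip

\begin{rem}
For $d=2$, the eigenvalue $\beta$ of the first radial mode equals $2\lambda_2$. If $H_2\ne0$, then
\eqref{eq:X'} and \eqref{eq:centered1} show that $X$ is of the exact order $\tau e^{-2\lambda_2\tau}$. The
logarithm in \eqref{eq:centered2} can therefore not be removed by estimating $X$ alone, and we do not know
whether it is needed for the $L^1$ norm. We also point out that our argument bypasses, and does not prove,
the inequality between the energy and its dissipation that underlies the case $d=1$ in \cite{CHSV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLL}
A. L. Bertozzi, T. Laurent and F. L\'eger,
Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions,
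\textit{Math. Models Methods Appl. Sci.} \textbf{22} (2012), suppl. 1, 1140005.

\bibitem{BIK}
P. Biler, C. Imbert and G. Karch,
The nonlocal porous medium equation: Barenblatt profiles and other weak solutions,
\textit{Arch. Ration. Mech. Anal.} \textbf{215} (2015), 497--529.

\bibitem{BKM}
P. Biler, G. Karch and R. Monneau,
Nonlinear diffusion of dislocation density and self-similar solutions,
\textit{Comm. Math. Phys.} \textbf{294} (2010), 145--168.

\bibitem{CSV}
L. Caffarelli, F. Soria and J. L. V\'azquez,
Regularity of solutions of the fractional porous medium flow,
\textit{J. Eur. Math. Soc.} \textbf{15} (2013), 1701--1746.

\bibitem{CV1}
L. Caffarelli and J. L. V\'azquez,
Nonlinear porous medium flow with fractional potential pressure,
\textit{Arch. Ration. Mech. Anal.} \textbf{202} (2011), 537--565.

\bibitem{CV2}
L. Caffarelli and J. L. V\'azquez,
Asymptotic behaviour of a porous medium equation with fractional diffusion,
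\textit{Discrete Contin. Dyn. Syst.} \textbf{29} (2011), 1393--1404.

\bibitem{CHSV}
J. A. Carrillo, Y. Huang, M. C. Santos and J. L. V\'azquez,
Exponential convergence towards stationary states for the 1D porous medium equation with fractional
pressure, \textit{J. Differential Equations} \textbf{258} (2015), 736--763.

\bibitem{CET}
P. Constantin, W. E and E. S. Titi,
Onsager's conjecture on the energy conservation for solutions of Euler's equation,
\textit{Comm. Math. Phys.} \textbf{165} (1994), 207--209.

\bibitem{DX}
C. F. Dunkl and Y. Xu,
\textit{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DKK}
B. Dyda, A. Kuznetsov and M. Kwa\'snicki,
Fractional Laplace operator and Meijer G-function,
\textit{Constr. Approx.} \textbf{45} (2017), 427--448.

\bibitem{FV}
V. Ferone and B. Volzone,
Symmetrization for fractional elliptic problems: a direct approach,
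\textit{Arch. Ration. Mech. Anal.} \textbf{239} (2021), 1733--1770.

\bibitem{LL}
E. H. Lieb and M. Loss,
\textit{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{LMS}
S. Lisini, E. Mainini and A. Segatti,
A gradient flow approach to the porous medium equation with fractional pressure,
\textit{Arch. Ration. Mech. Anal.} \textbf{227} (2018), 567--606.

\bibitem{O}
F. Otto,
The geometry of dissipative evolution equations: the porous medium equation,
\textit{Comm. Partial Differential Equations} \textbf{26} (2001), 101--174.

\bibitem{PX}
M. A. Pi\~nar and Y. Xu,
Best polynomial approximation on the unit ball,
\textit{IMA J. Numer. Anal.} \textbf{38} (2018), 1209--1228.

\bibitem{Se}
C. Seis,
Long-time asymptotics for the porous medium equation: the spectrum of the linearized operator,
\textit{J. Differential Equations} \textbf{256} (2014), 1191--1223.

\bibitem{T}
G. Toscani,
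A central limit theorem for solutions of the porous medium equation,
\textit{J. Evol. Equ.} \textbf{5} (2005), 185--203.

\bibitem{V1}
J. L. V\'azquez,
Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations,
\textit{Adv. Nonlinear Stud.} \textbf{5} (2005), 87--131.

\bibitem{V2}
J. L. V\'azquez,
The mathematical theories of diffusion: nonlinear and fractional diffusion,
in \textit{Nonlocal and Nonlinear Diffusions and Interactions: New Methods and Directions},
Lecture Notes in Math. \textbf{2186}, Springer, 2017, 205--278.

\bibitem{VV}
J.~L. V\'azquez and B. Volzone,
Symmetrization for linear and nonlinear fractional parabolic equations of porous medium type,
\textit{J. Math. Pures Appl.} \textbf{101} (2014), 553--582.

\end{thebibliography}

\end{document}
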